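\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\nolinenumbers
\hideLIPIcs

\newcommand{\para}[1]{\subparagraph*{#1.}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hull}{\mathcal{H}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\NTA}{\ensuremath{\textsc{NTA}}\xspace}
\newcommand{\DTA}{\ensuremath{\textsc{DTA}}\xspace}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\Timer}{\textrm{Timer}\xspace}
\newcommand{\Monitor}{\textrm{Monitor}\xspace}

\title{One-clock separation theorems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Timed and hybrid models}
\keywords{timed automata, deterministic separability, determinisation, timed games}

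\begin{document}
\maketitle

\begin{abstract}
We study deterministic separability of timed languages. Given two nondeterministic timed automata, one asks for a deterministic one, with any number of clocks, that accepts all words of the first and no word of the second.

Our main result is that, for one-clock automata, disjointness comes close to implying separability. From a one-clock automaton $\A$ alone we compute a deterministic automaton that accepts the interior of $\Lang(\A)$ and avoids \emph{every} one-clock language disjoint from $\Lang(\A)$. Hence two disjoint one-clock languages are separable whenever one of them is open. The construction also shows that any two are separable outside a null set of words, and that a one-clock language with a one-clock complement is deterministic.

We determine, for each number of clocks, exactly which sets of comparison operators make all disjoint languages separable. For closed automata the argument also gives a timed B\"uchi--Landweber theorem. Decidability of separability for unrestricted pairs of one-clock automata is not settled here.
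\end{abstract}

\section{Introduction}

Nondeterministic timed automata (\NTA) are finite automata equipped with clocks that can be reset and compared with integers. Their emptiness problem is \textsc{PSpace}-complete, but they can be neither determinised nor complemented, and their inclusion problem is undecidable~\cite{AD94}. Automata with a single clock ($\NTA_1$) behave better: over finite words, their inclusion problem is decidable~\cite{OW04}.

Deterministic timed automata (\DTA) are what one needs to process a timed word online, for instance in testing~\cite{KT09} or fault diagnosis~\cite{BCD05}. Whether a given \NTA is equivalent to a \DTA is undecidable~\cite{Finkel06,Tripakis06}, and this remains so for $\NTA_1$~\cite{CLP22}. Often equivalence is more than is needed, and it suffices to tell one set of behaviours from another.

\para{Deterministic separability and synthesis}
A language $S$ \emph{separates} $L$ from $M$ if $L\subseteq S$ and $S\cap M=\emptyset$. Clemente, Lasota and Pi\'orkowski~\cite{CLP20} introduced the problem of deciding whether two \NTA languages are separated by a \DTA language. They reduced it to controller synthesis in timed B\"uchi--Landweber games, and solved it when the separator has a prescribed number of clocks. Lasota, Lehaut, Parreaux and Pi\'orkowski~\cite{LLPP26} then showed that, without a bound on the controller, synthesis is undecidable already for one-clock winning conditions (extended, in one variant, with limited $\varepsilon$-transitions). They ask which subclasses of winning conditions behave better, and single out deterministic separability of $\NTA_1$ languages as a target.

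\para{Contribution}
One may expect separability to be delicate even for one clock. The runs of an $\NTA_1$ together remember unboundedly many timestamps, whereas a \DTA remembers boundedly many. We show that this matters only at the topological boundary of the languages.

With every $\A\in\NTA_1$ we associate a \DTA $\Hull(\A)$, its \emph{hull automaton}. It accepts the interior of $\Lang(\A)$, and it avoids all $\NTA_1$ languages disjoint from $\Lang(\A)$ at once (Theorem~\ref{thm:hull}). We derive that disjoint $\NTA_1$ languages are separable in each of the following cases (Theorem~\ref{thm:sep}):
\begin{itemize}
\item one of them is open, and the other is arbitrary;
\item one automaton does not use $\leq$, or does not use $\geq$, and the other is arbitrary;
\item the union of the two languages is open.
\end{itemize}
In these cases separability is just disjointness, so it is decidable in \textsc{PSpace}. The last case implies that a one-clock language with a one-clock complement is deterministic. Moreover, \emph{all} disjoint $\NTA_1$ languages are separable on the words whose timestamps have pairwise distinct nonzero fractional parts. This answers the one-clock question in its robust form, where exact coincidences of timestamps are disregarded.

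We complement these results in two ways. First, disjoint closed \NTA are separable whatever their number of clocks, and timed games with closed winning conditions for the player who elapses time are decidable (Theorems~\ref{thm:closed} and~\ref{thm:games}). Second, we classify the sets of comparison operators for which disjointness implies separability (Theorem~\ref{thm:class}).

We fall short of deciding separability for all pairs of $\NTA_1$. In the pairs that remain, both automata use both $\leq$ and $\geq$, and some strict comparison occurs too. Such pairs can be disjoint and yet inseparable.

Several ingredients have precedents. Theorems saying that disjointness implies separability are known for well-structured transition systems~\cite{CLMMKS18}. For register automata without guessing, a nondeterministic language with a nondeterministic complement is deterministic~\cite{KLT21}. The timed analogue fails with two clocks~\cite{CLP20}, and we prove it for one. Convex hulls are a standard abstraction of sets of clock values~\cite{DT98}, and deterministic over-approximations with fixed resources are built in~\cite{KT09,BSJK15}. One-clock automata with a drifting clock are determinisable~\cite{ALM05}, whereas our semantics is exact. The topological view of timed languages comes from~\cite{GHJ97}, and we use timed automorphisms as in~\cite{CLP22}. Our results on closed automata are an online form of digitisation~\cite{HMP92,OW03}.

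\para{Outline}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:closed} treats closed automata, the easier case. The technical core consists of Section~\ref{sec:hull}, which defines the hull automaton, and Section~\ref{sec:correct}, which proves it correct and derives the separation theorem. Section~\ref{sec:limits} gives inseparable pairs and the classification. We end with open problems.

\section{Timed separability problems}
\label{sec:prelim}

A \emph{timed word} over a finite alphabet is a sequence $w=(a_1,t_1)(a_2,t_2)\cdots$ of letters with rational timestamps $0\leq t_1\leq t_2\leq\cdots$. We put $t_0=0$. Timed words are finite, except when they are plays of a game.

The distance between two timed words with the same sequence of letters is $\max_i|t_i-t'_i|$. The \emph{interior} $\inte(L)$ of a language $L$ consists of those $w$ for which all sufficiently close timed words with the same letters belong to $L$. A language is \emph{open} if it equals its interior. A word of length $n$ is \emph{generic} if $t_0,\dots,t_n$ have pairwise distinct fractional parts. The other words lie on a locally finite union of hyperplanes, which is a null set in $\mathbb{R}^n$.

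\para{Timed automata}
An \NTA has finite sets of locations, clocks and transitions, and distinguished initial and accepting locations. A transition $(\ell,a,g,Y,\ell')$ reads $a$, tests the guard $g$, resets the clocks in $Y$, and moves from $\ell$ to $\ell'$. A guard is a conjunction of constraints $x\bowtie c$, where $c\in\N$ and ${\bowtie}\in\{<,\leq,\geq,>\}$. We treat $x=c$ as an abbreviation of $x\leq c\wedge x\geq c$. There are no $\varepsilon$-transitions.

All clocks are $0$ at time $0$. Thus the value of a clock at the $i$th letter is $t_i-t_j$, where $j<i$ is the position of its last reset, or $j=0$. The language $\Lang(\A)$ consists of the words having a run from an initial to an accepting location. A \DTA has one initial location, and exactly one enabled transition for every location, letter and clock valuation.

For $O\subseteq\{<,\leq,\geq,>\}$, an \emph{$O$-automaton} uses only operators from $O$. An automaton is \emph{closed} if it is a $\{\leq,\geq\}$-automaton, and \emph{open} if it is a $\{<,>\}$-automaton. It is \emph{semi-open} if it does not use $\leq$ or does not use $\geq$. Throughout, $K\geq1$ bounds the constants of the automata under consideration.

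Two languages are \emph{separable} if some \DTA language separates one from the other. The separator may use any operators and any number of clocks. The relation is symmetric, as \DTA are closed under complement.

\para{Timed games}
We follow~\cite{CLP20,LLPP26}. In each round \Timer chooses a letter and a nonnegative rational delay, and \Monitor replies with a letter. The play is an infinite timed word over pairs of letters. One player \emph{owns} an \NTA with B\"uchi acceptance and wins exactly the plays it accepts. A \emph{controller} for \Monitor is a \DTA with outputs. A controller for \Timer is a finite automaton that outputs letters and delays.

\para{Summary of results}
Table~\ref{tab:results} shows when disjointness implies separability. In the positive cases, separability amounts to emptiness of the product automaton, and is therefore in \textsc{PSpace}~\cite{AD94}.

\begin{table}[h]
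\centering
\begin{tabular}{|l|l|l|l|}
\hline
First language & Second language & Always separable? & Theorem\\
\hline
$\NTA_1$, open language & any $\NTA_1$ & yes & \ref{thm:sep}\\
semi-open $\NTA_1$ & any $\NTA_1$ & yes & \ref{thm:sep}\\
any $\NTA_1$ & $\NTA_1$, complement of the first & yes & \ref{thm:sep}\\
closed \NTA & closed \NTA & yes & \ref{thm:closed}\\
\hline
any $\NTA_1$ & any $\NTA_1$ & on generic words & \ref{thm:sep}\\
any $\NTA_1$ & any $\NTA_1$ & not on all words & \ref{thm:class}\\
open $\NTA_1$ & open two-clock \NTA & no & \ref{thm:class}\\
\hline
\end{tabular}
\caption{Separability of disjoint timed languages.}
\label{tab:results}
\end{table}

\section{Closed automata}
\label{sec:closed}

We begin with a case where the number of clocks plays no role.

\begin{theorem}
\label{thm:closed}
Any two disjoint languages of closed \NTA with constants at most $K$ are separated by a \DTA with $K$ clocks.
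\end{theorem}

Classical digitisation rounds all timestamps with respect to one fixed fractional threshold. A \DTA without $\varepsilon$-transitions cannot keep track of such a threshold, so we round lazily instead. For a finite or infinite timed word $w$, let $r_0=0$ and
\[
r_i=\max_{j<i}\ \bigl(r_j+\min(K,\lfloor t_i-t_j\rfloor)\bigr).
\]
Clearly $0\leq r_i-r_{i-1}\leq K$. The \emph{rounding} $[w]$ is obtained by replacing every $t_i$ by $r_i$.

\begin{lemma}
\label{lem:round}
If a closed \NTA with constants at most $K$ accepts $w$, then it accepts $[w]$. If an open one accepts $[w]$, then it accepts $w$. The delays of $[w]$ can be computed online by a \DTA with outputs that has $K$ clocks.
\end{lemma}

\begin{proof}
We first show by induction on $i$ that $r_i-r_j\leq\lceil t_i-t_j\rceil$ for $j<i$. Let $h$ attain the maximum defining $r_i$. If $h\geq j$, then
\[
r_i-r_j\leq\lceil t_h-t_j\rceil+\lfloor t_i-t_h\rfloor\leq\lceil t_i-t_j\rceil.
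\]
If $h<j$, then $r_j\geq r_h+\min(K,\lfloor t_j-t_h\rfloor)$, and hence
\[
r_i-r_j\leq\lfloor t_i-t_h\rfloor-\lfloor t_j-t_h\rfloor\leq\lceil t_i-t_j\rceil.
\]
Thus, for $c\in\{0,\dots,K\}$, the inequality $t_i-t_j\leq c$ implies $r_i-r_j\leq c$. Also $t_i-t_j\geq c$ implies $r_i-r_j\geq c$, by definition. So a run of a closed automaton on $w$ is a run on $[w]$. By contraposition, a run of an open automaton on $[w]$ is a run on $w$.

To compute $r_i-r_{i-1}$, we may ignore the positions $j$ with $r_j\leq r_{i-1}-K$, since they contribute at most $r_{i-1}$. Among the positions with equal $r_j$, the earliest contributes most. It therefore suffices to keep one clock for each of the values $r_{i-1}-K+1,\dots,r_{i-1}$ that has occurred, reset at its first occurrence. The location records which clock stands for which offset from $r_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
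Let $\A,\B$ be the two automata. On words with delays in $\{0,\dots,K\}$, the automaton $\A$ is simulated by a finite automaton reading letter--delay pairs, because clock values are integers and can be capped at $K+1$. Determinise it and feed it with $[w]$. The resulting \DTA accepts $w$ exactly when $[w]\in\Lang(\A)$. By Lemma~\ref{lem:round} this holds for $w\in\Lang(\A)$. For $w\in\Lang(\B)$ we have $[w]\in\Lang(\B)$, so it fails.
\end{proof}

The same rounding restores the B\"uchi--Landweber theorem, which fails for general one-clock conditions~\cite{LLPP26}.

\begin{theorem}
\label{thm:games}
Consider a timed game in which \Timer owns a closed \NTA, or \Monitor owns an open \NTA, with any number of clocks. One of the players has a winning controller. That player and a controller can be computed, and $K$ clocks suffice for \Monitor.
\end{theorem}

\begin{proof}
Restrict \Timer to delays in $\{0,\dots,K\}$. The result is a game over finite alphabets with an $\omega$-regular winning condition. By~\cite{BL69}, one of the players has a computable finite-state winning strategy. If this is \Timer, the strategy is a winning controller in the original game. Otherwise, let \Monitor apply the strategy to the rounded play. In both settings, Lemma~\ref{lem:round} says that if \Timer wins a play $w$, then \Timer wins $[w]$. Hence this controller is winning.
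\end{proof}

\section{The hull automaton}
\label{sec:hull}

This section and the next prove our main result.

\begin{theorem}
\label{thm:hull}
Given $\A\in\NTA_1$ with $N$ locations, one can construct a \DTA $\Hull(\A)$ with $2NK+1$ clocks and constants at most $K$ such that:
\begin{enumerate}
\item $\Lang(\Hull(\A))$ is disjoint from every $\NTA_1$ language that is disjoint from $\Lang(\A)$;
\item $\Lang(\Hull(\A))$ contains $\inte(\Lang(\A))$ and all generic words of $\Lang(\A)$;
\item if $\A$ is semi-open, then $\Lang(\Hull(\A))$ contains $\Lang(\A)$.
\end{enumerate}
\end{theorem}

\para{The idea of the construction}
We describe a \emph{configuration} of a one-clock automaton by a pair $(\ell,r)$, where $r$ is the time of the last reset. At time $t$ its clock has value $t-r$.

The hull automaton simulates the subset construction. For each location and each unit interval of clock values, it remembers only the two extreme reset times, and may fill in the space between them. This creates spurious configurations. The point is that another one-clock automaton cannot take advantage of them. Its own reset time cuts the unit interval only once, so it cannot tell a spurious configuration from the genuine ones on \emph{both} sides.

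There is one exception: both automata may test their clocks for equality at the same letter. We therefore discard a filled-in configuration when a letter arrives at an integer distance from its reset time. This may lose accepted words, but we will show that a slight perturbation of the input avoids the loss.

\para{Anchors, marks and cells}
Fix $\A$ and an input $(a_1,t_1)\cdots(a_n,t_n)$. After $i$ letters the construction holds a set $S_i\subseteq\{0,\dots,i\}$ of positions, called \emph{anchors}, and a set $X_i$ of configurations. We always have $i\in S_i$. The timestamps of the anchors have pairwise distinct fractional parts and are greater than $t_i-K$.

The \emph{marks} of a set $S$ of anchors at time $t$ are the elements of
\[
\{t_j-c \mid j\in S,\ c\in\N\}\ \cap\ [t-K,t].
\]
Every mark comes from exactly one anchor. After the $i$th letter, the marks include $t_i-K,\dots,t_i$. They divide $(-\infty,t_i]$ into \emph{cells}: the marks themselves, the open intervals between consecutive marks, and the half-line $(-\infty,t_i-K)$. For each location $\ell$, the set $\{r\mid(\ell,r)\in X_i\}$ will be a union of cells.

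\para{The update}
Initially $S_0=\{0\}$, and $X_0$ consists of the pairs $(\ell,0)$ with $\ell$ initial. Let $M$ be the set of marks of $S_{i-1}$ at time $t_{i-1}$, and write $t=t_i$. The letter $(a_i,t)$ is processed in four steps.

\begin{description}
\item[Puncture.] Remove from $X_{i-1}$ all $(\ell,r)$ such that $r\notin M$ and $t-r\in\{0,\dots,K\}$.

\item[Move.] Let $X'$ be the set of successors of the remaining configurations under the transitions of $\A$ on $(a_i,t)$. Let
\[
S'=\{i\}\cup\{j\in S_{i-1}\mid t-t_j<K\text{ and }t-t_j\notin\N\}.
\]
An anchor dropped here has no marks in $[t-K,t]$ other than points $t-c$ with $c\in\N$. So the set of marks of $S'$ at time $t$ is
\begin{equation}
\label{eq:marks}
M'=\bigl(M\cap[t-K,t]\bigr)\cup\{t-K,\dots,t\}.
\end{equation}
Guards only compare $r$ with the points $t-K,\dots,t$. Hence, for each location, the part of $X'$ with reset times in $[t-K,t]$ is a union of cells of $M'$.

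\item[Forget.] For a location $\ell$ and a \emph{unit interval} $J=(t-c-1,\,t-c)$, where $c\in\{0,\dots,K-1\}$, put
\[
X'(\ell,J)=\{r\in J\mid(\ell,r)\in X'\}.
\]
If this set is nonempty, its infimum and supremum belong to $M'$, and we call them \emph{extreme}. Let $S_i$ consist of $i$ and of those anchors in $S'$ that have an extreme mark.

\item[Fill.] Put $(\ell,r)$ into $X_i$ if $(\ell,r')\in X'$ for some $r'$ in the same cell as $r$, cells being now taken with respect to $S_i$.
\end{description}

The input is accepted if $X_n$ contains a configuration with an accepting location.

\begin{lemma}
\label{lem:dta}
This procedure is implemented by a \DTA $\Hull(\A)$ with $2NK+1$ clocks. At the $i$th letter, it only compares the numbers $t_i-t_j$, for $j\in S_{i-1}$, with $0,\dots,K$. Its transitions do not depend on the accepting locations of $\A$.
\end{lemma}

\begin{proof}
There are at most $2NK$ extreme marks, so $|S_i|\leq2NK+1$. Assign to each anchor a clock that was reset at that position. The location of $\Hull(\A)$ stores this assignment and the increasing list of marks, each named by a clock and an offset $c\leq K$. For each location of $\A$, it also stores the set of cells present in $X_i$. There are finitely many such descriptions.

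Comparing $t-c$ with an old mark $t_j-c'$ amounts to comparing the clock value $t-t_j$ with the integer $c-c'\leq K$. So the stated comparisons determine how the points $t-K,\dots,t$ interleave with the old marks. This is all that is needed to perform the four steps on descriptions. The new anchor takes a clock not used by the other members of $S_i$.
\end{proof}

\section{Correctness and the separation theorem}
\label{sec:correct}

We first show that $\Hull(\A)$ does not accept too much, and then that it accepts enough.

\para{Spurious configurations are harmless}
Fix $\B\in\NTA_1$. Let $\alpha$ and $\beta$ be configurations of $\A$ and $\B$ at time $t$. A \emph{clash} of $\alpha$ and $\beta$ is a possibly empty sequence of timed letters with timestamps at least $t$, together with accepting runs on it from $\alpha$ and from $\beta$.

A clash is \emph{loose} if the clock of $\A$ has a value outside $\{0,\dots,K\}$ at every letter up to and including the first one at which it is reset. If it is never reset, the requirement concerns all letters.

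The next lemma is the only place where it matters that $\B$ has one clock.

\begin{lemma}
\label{lem:convex}
Let $r_1<r<r_2$ lie in an interval $(t-c-1,\,t-c)$ with $c\in\N$. If $(\ell,r)$ has a loose clash with $\beta$ at time $t$, then so has $(\ell,r_1)$ or $(\ell,r_2)$.
\end{lemma}

\begin{proof}
Write $\beta=(q,u)$. By looseness, a small enough change of $r$ affects none of the finitely many constraints tested up to the first reset, and the clash stays loose. We may thus assume $r\notin u+\Z$.

The given interval contains no point of $t+\Z$ and at most one point of $u+\Z$. Hence, for some $r_*\in\{r_1,r_2\}$, the closed segment between $r$ and $r_*$ avoids both sets. So there is an increasing piecewise linear bijection $h\colon\Q\to\Q$ such that
\[
h(s+1)=h(s)+1\ \text{ for all }s,\qquad h(t)=t,\qquad h(u)=u,\qquad h(r)=r_*.
\]
For all $s,s'\in\Q$, the differences $s-s'$ and $h(s)-h(s')$ compare with every integer in the same way. Applying $h$ to the timestamps of the clash therefore gives a loose clash of $(\ell,r_*)$ and $\beta$, with the same transitions.
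\end{proof}

\begin{lemma}
\label{lem:sound}
If $\Lang(\A)\cap\Lang(\B)=\emptyset$, then $\Lang(\Hull(\A))\cap\Lang(\B)=\emptyset$.
\end{lemma}

\begin{proof}
We prove the following invariant by induction on $i$. Let $\beta$ be any configuration reached by $\B$ on the first $i$ letters, and let $(\ell,r)\in X_i$. Then at time $t_i$:
\begin{itemize}
\item[(I1)] $(\ell,r)$ and $\beta$ have no loose clash;
\item[(I2)] if $r$ is a mark, then they have no clash at all.
\end{itemize}
This suffices. Indeed, if both $\Hull(\A)$ and $\B$ accept the input, then the empty sequence is a loose clash at time $t_n$. For $i=0$, the invariant holds because the languages are disjoint.

\emph{Puncture and Move.} We show that $X'$ satisfies the invariant at time $t=t_i$, with respect to $M'$. Let $\alpha'\in X'$ be a successor of an unpunctured $\alpha=(\ell,r)\in X_{i-1}$. Let $\beta'$ be a successor of a configuration $\beta$ reached by $\B$ on $i-1$ letters. Suppose that $\alpha'$ and $\beta'$ have a clash. Prefixing it by $(a_i,t)$ gives a clash of $\alpha$ and $\beta$.

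By (I2), $r\notin M$. As $\alpha$ was not punctured, $t-r\notin\{0,\dots,K\}$. If the transition from $\alpha$ to $\alpha'$ resets the clock, then the prefixed clash is loose, contradicting (I1). So $\alpha'$ has reset time $r$, and $r\notin M'$ by~\eqref{eq:marks}. This proves (I2) for $X'$. Finally, if the clash of $\alpha'$ and $\beta'$ were loose, the prefixed one would be loose too. This proves (I1).

\emph{Forget and Fill.} The marks of $S_i$ belong to $M'$, and Fill adds nothing at these marks. So (I2) is preserved, and it remains to check (I1) for an added configuration $(\ell,r)$.

Suppose that $r$ lies in the half-line. Then $X'$ contains some $(\ell,r')$ with $r'$ in the half-line. From both configurations the clock stays above $K$ until its first reset, so they have the same loose clashes.

Otherwise $r$ lies in an open cell $C$ within a unit interval $J$, and $C$ meets $X'(\ell,J)$. The infimum and supremum of $X'(\ell,J)$ are still marks, so $C$ contains neither of them. Hence $C$ lies strictly between them, and there are $r_1,r_2\in X'(\ell,J)$ with $r_1<r<r_2$. Now (I1) for $(\ell,r)$ follows from (I1) for $X'$ and Lemma~\ref{lem:convex}.
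\end{proof}

\para{Puncturing can be avoided}
Call an input \emph{intact} if, for every $i$, no configuration reached by $\A$ on the first $i-1$ letters is punctured at the $i$th letter. On an intact input, $X_i$ contains all configurations reached by $\A$ on $i$ letters, by induction on $i$. In particular, $\Hull(\A)$ accepts every intact word of $\Lang(\A)$. Generic words are clearly intact.

\begin{lemma}
\label{lem:perturb}
Arbitrarily close to every timed word $w$ there is an intact timed word $w'$, with the same letters, on which $\Hull(\A)$ takes the same transitions as on $w$.
\end{lemma}

\begin{proof}
Consider the run of $\Hull(\A)$ on $w$. \emph{Link} positions $j<i$ if $j\in S_{i-1}$ and $t_i-t_j\in\{0,\dots,K\}$. A position is linked to at most one earlier position, since anchors have distinct fractional parts. It is linked to at most one later position, since it stops being an anchor at that moment. Hence $\{0,\dots,n\}$ splits into \emph{chains}, that is, increasing sequences in which consecutive members are linked. Timestamps within a chain have the same fractional part.

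Shift all timestamps of each chain by a common small rational, leaving the chain of position $0$ in place. Choose the shifts so that different chains get different fractional parts, and call the new timestamps $t'_i$.

Consider the comparisons listed in Lemma~\ref{lem:dta}. Those that gave an equality concern two members of one chain, and are unaffected. The strict ones are unaffected if the shifts are small enough. Since $i-1\in S_{i-1}$, the comparisons include that of $t_i-t_{i-1}$ with $0$. So we obtain a timed word $w'$. By induction, $\Hull(\A)$ takes the same transitions on $w'$ as on $w$, with the same anchors.

It remains to see that $w'$ is intact. Let $\A$ reach $(\ell,t'_h)$ on the first $i-1$ letters of $w'$, where $h<i$, and suppose that $t'_i-t'_h\in\{0,\dots,K\}$. Then $h$ and $i$ belong to one chain. Let $j\geq h$ be the predecessor of $i$ in that chain. We have $j\in S_{i-1}$ and $t'_j-t'_h\in\N$. Moreover $t'_{i-1}-K\leq t'_i-K\leq t'_h\leq t'_{i-1}$. Thus $t'_h$ is a mark of $S_{i-1}$ at time $t'_{i-1}$, and the configuration is not punctured.
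\end{proof}

For semi-open automata we can move the configuration instead of the input.

\begin{lemma}
\label{lem:semi}
If $\A$ is semi-open, then $\Lang(\A)\subseteq\Lang(\Hull(\A))$.
\end{lemma}

\begin{proof}
Suppose that $\A$ does not use $\leq$. Then every satisfied constraint stays satisfied when the clock value is slightly increased.

Take an accepting run, with locations $\ell_0,\dots,\ell_n$. Let $h$ be $0$ or a position where the clock is reset, and assume $(\ell_h,t_h)\in X_h$, as holds for $h=0$. We show that $(\ell_m,t_m)\in X_m$ for the next position $m$ with a reset. If there is no such position, we show that $X_n$ contains a configuration with location $\ell_n$. The lemma follows by induction.

If the configuration of the run is not punctured on the way, the claim is immediate. Otherwise, let $i$ be the first letter at which it is. Then $(\ell_{i-1},t_h)\in X_{i-1}$ and $t_h$ is not a mark. So $t_h$ lies in an open cell $C$ with $\{\ell_{i-1}\}\times C\subseteq X_{i-1}$. Pick $r\in C$ slightly smaller than $t_h$, with a fractional part different from those of all timestamps. From $(\ell_{i-1},r)$, the transitions of the run remain enabled up to and including the next reset, and no puncturing occurs on the way. This proves the claim.

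If $\A$ does not use $\geq$, pick $r$ slightly larger than $t_h$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The bounds are given by Lemma~\ref{lem:dta}. Items~1 and~3 are Lemmas~\ref{lem:sound} and~\ref{lem:semi}. Generic words of $\Lang(\A)$ are intact, hence accepted. If $w\in\inte(\Lang(\A))$, then Lemma~\ref{lem:perturb} gives an intact $w'\in\Lang(\A)$ with the same run of $\Hull(\A)$. As $w'$ is accepted, so is $w$.
\end{proof}

\para{The separation theorem}
We can now draw the consequences.

\begin{theorem}
\label{thm:sep}
Let $\A,\B\in\NTA_1$ have disjoint languages $L$ and $M$. Some \DTA accepts all generic words of $L$ and no word of $M$. Moreover, $L$ and $M$ are separable in each of the following cases:
\begin{enumerate}
\item $\A$ is semi-open;
\item $L\subseteq\inte(L\cup M)$, and in particular if $L$ is open or $L\cup M$ is open.
\end{enumerate}
The separators are computable and have at most $2NK+1$ clocks, where $N$ is the total number of locations of $\A$ and $\B$.
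\end{theorem}

\begin{proof}
For the first assertion and for case~1, take $\Hull(\A)$.

For case~2, form the disjoint union of $\A$ and $\B$, with a shared clock. Let $\C_L$ be this union with the accepting locations of $\A$ only, and let $\C_M$ be the union with those of $\B$ only. These automata recognise $L$ and $M$, respectively. By Lemma~\ref{lem:dta}, $\Hull(\C_L)$ and $\Hull(\C_M)$ have the same transitions, and by construction they have the same intact words. By Lemma~\ref{lem:sound}, the former avoids $M$ and the latter avoids $L$.

Let $w\in L$. Lemma~\ref{lem:perturb} gives an intact $w'\in L\cup M$ with the same run as $w$. If $w'\in M$, then $\Hull(\C_M)$ accepts $w'$ and hence $w$, which is impossible. So $w'\in L$, and $\Hull(\C_L)$ accepts $w'$ and hence $w$. Thus $\Hull(\C_L)$ is a separator.
\end{proof}

The set of all timed words is open, and the only set separating a language from its complement is the language itself. Hence:

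\begin{corollary}
\label{cor:compl}
If a timed language and its complement are both recognised by $\NTA_1$, then the language is recognised by a \DTA, computable from the two automata.
\end{corollary}

The corollary fails if the complement may use two clocks. The words whose last letter comes exactly one time unit after an earlier letter form a counterexample~\cite{CLP20}.

\section{Where disjointness is not enough}
\label{sec:limits}

Say that a set $O$ of operators has the \emph{separation property for $k$ clocks} if any two disjoint languages of $O$-automata with at most $k$ clocks are separable.

\begin{theorem}
\label{thm:class}
Let $O\subseteq\{<,\leq,\geq,>\}$.
\begin{enumerate}
\item $O$ has the separation property for one clock if and only if it omits $\leq$, or omits $\geq$, or equals $\{\leq,\geq\}$.
\item For $k\geq2$, $O$ has the separation property for $k$ clocks if and only if it is included in $\{\leq,\geq\}$, in $\{<,\leq\}$, or in $\{\geq,>\}$. In the other cases there is an inseparable disjoint pair in which one automaton has one clock and the other has two.
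\end{enumerate}
\end{theorem}

\begin{proof}
Both negative parts use the following observation. Suppose that a \DTA has read a word, and that no point of a segment $[s,s']$ is at an integer distance from the last reset time of any of its clocks. Then a further letter enables the same transition at time $s$ as at time $s'$.

\fbox{\textbf{1.}}
The positive cases are Theorems~\ref{thm:sep} and~\ref{thm:closed}. In the remaining cases, $O$ contains $\leq$ and $\geq$, and hence allows equality tests, together with $>$ or $<$.

Use the alphabet $\{a,b,c\}$. For $\sigma\in\{a,b\}$, let $L_\sigma$ consist of the words whose last timestamp $t$ exceeds $1$ and in which the first letter with timestamp $t-1$ exists and is $\sigma$. Let $L'_\sigma$ consist of the words of $L_\sigma$ that also have a letter with timestamp $t-2$. Clearly $L_a\cap L_b=\emptyset$.

To recognise $L_\sigma$ with $=$ and $>$, guess an occurrence of $\sigma$ and reset the clock at the preceding letter, if any. At $\sigma$, test $x>0$ and reset. At the last letter, test $x=1$.

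To recognise $L'_\sigma$ with $=$ and $<$, reset the clock at some letter and guess a later occurrence of $\sigma$. Test $x<1$ at the letter preceding $\sigma$, unless that is where the reset took place. At $\sigma$, test $x=1$ and reset. At the last letter, test $x=1$.

Since $L'_\sigma\subseteq L_\sigma$, it suffices to show that $L'_a$ and $L'_b$ are inseparable. Given a \DTA with $m$ clocks, take $n>m$ and $0<f_1<\dots<f_{2n}<1$, and let it read
\[
(c,f_1)\cdots(c,f_{2n})\ (a,1+f_1)(b,1+f_2)\cdots(a,1+f_{2n-1})(b,1+f_{2n}).
\]
For some $i$, no clock has a last reset time with fractional part $f_{2i-1}$ or $f_{2i}$. Appending $(c,2+f_{2i-1})$ gives a word of $L'_a$, and appending $(c,2+f_{2i})$ gives a word of $L'_b$. By the observation, the \DTA accepts both or neither.

\fbox{\textbf{2.}}
The closed case is Theorem~\ref{thm:closed}. If only upper bounds are used, an accepted word stays accepted when all its delays are set to $0$. If only lower bounds are used, it stays accepted when all its delays are set to $K+1$. In both cases, disjoint languages have disjoint untimings. These are regular~\cite{AD94}, so a \DTA without clocks separates the languages.

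In the remaining cases, $O$ contains some ${\lhd}\in\{<,\leq\}$ and some ${\rhd}\in\{\geq,>\}$, at least one of them strict. So no number $v$ satisfies both $v\lhd1$ and $v\rhd1$. Among the words $(a,t_1)\cdots(a,t_n)(b,s)(b,s')$, let
\begin{align*}
L&\text{ contain those with }\ s-t_i\lhd1\ \text{ and }\ s'-t_i\rhd1\ \text{ for some }i,\\
M&\text{ contain those with }\ s-t_j\rhd1\ \text{ and }\ s'-t_{j+1}\lhd1\ \text{ for some }j<n.
\end{align*}
One clock suffices for $L$, and two for $M$. Suppose that a word has witnesses $i$ and $j$ for both. If $i\leq j$, then $s-t_i$ satisfies both comparisons with $1$. If $i>j$, then $s'-t_i$ does. Hence $L\cap M=\emptyset$.

Given a \DTA with $m$ clocks, take $n=m+3$ and $0<t_1<\dots<t_n<1$. After the letters $a$, there is some $i$ with $1<i<n$ such that no clock was last reset at $t_i$. Choose
\[
t_{i-1}<p<p'<t_i<p''<t_{i+1},
\]
and put $s=1+p$. For $s'=1+p''$ the word is in $L$, with witness $i$. For $s'=1+p'$ it is in $M$, with witness $i-1$. No last reset time has its fractional part in $[p',p'']$, so the \DTA accepts both words or neither.
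\end{proof}

\section{Conclusion}

Deterministic separability of one-clock timed languages reduces to disjointness as soon as one of the languages is open or is given by a semi-open automaton. It does so for all pairs if only generic words matter. In these cases the separator depends on just one of the two automata. The hull construction also determinises every one-clock language whose complement is one-clock. Theorem~\ref{thm:class} shows that neither the number of clocks nor the set of operators can be enlarged.

The question raised in~\cite{LLPP26} is thereby answered for a large class of inputs, but not for all. By Theorems~\ref{thm:closed} and~\ref{thm:sep}, in an inseparable disjoint pair of $\NTA_1$ both automata use both non-strict comparisons, and at least one uses a strict comparison. Furthermore, each of the two languages contains a word that is a limit of words belonging to neither. We do not know whether separability is decidable for such pairs.

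Our one-clock results concern finite words. The invariant in Lemma~\ref{lem:sound} does not keep track of visits to accepting locations, so the proof does not carry over to B\"uchi acceptance. It would be interesting to know which one-clock languages of infinite words are separable, and whether this can be decided.

\end{document}
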